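\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Total positivity of Riordan arrays\\ beyond P\'olya frequency sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a criterion for total positivity of Riordan arrays in which the generating functions may have branch points and positive zeros.
We then give a necessary and sufficient condition for the arrays generated by finite Edrei products with arbitrary positive real exponents at the singularities.
Outside a discrete exceptional set, such an array is totally positive if and only if the exponent of its dominant singularity is at least one.
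As applications we obtain exact criteria for two classes of arrays whose coefficient matrices may have negative entries.
\end{abstract}

\section{Introduction}

Riordan arrays \cite{SGWW91} bring many triangles of enumerative combinatorics under one definition.
Let $g$ and $f$ be real formal power series with $g(0)=f(0)=1$.
The {\it Riordan array} $R=(g,f)=[r_{n,k}]_{n,k\ge0}$ has the entries $r_{n,k}=[x^n]\,g(x)(xf(x))^k$.
Its rows obey a recurrence
\[
r_{n+1,0}=\sum_{j\ge0}z_jr_{n,j},\qquad r_{n+1,k+1}=\sum_{j\ge0}a_jr_{n,k+j}
\]
with $a_0=1$. We write $A(x)=\sum a_jx^j$ and $Z(x)=\sum z_jx^j$.
As in \cite{CLW15}, the array is {\it consistent} if $Z=A$ and {\it quasi-consistent} if $A=1+xZ$.
The Pascal, Catalan and Motzkin triangles are the quasi-consistent arrays with $A=1+x$, $(1+x)^2$ and $1+x+x^2$.

A matrix is {\it totally positive} (TP) if it has no negative minor.
A series is {\it P\'olya frequency} (PF) if the Toeplitz matrix of its coefficients is TP.
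By the theorem of Aissen, Edrei, Schoenberg and Whitney \cite{AESW51},
the PF series with constant term $1$ are the products
\begin{equation}\label{edrei}
e^{\gamma x}\prod_{i}(1+\lambda_ix)\prod_{j}(1-b_jx)^{-1},
\qquad \gamma,\lambda_i,b_j\ge0,\quad \sum\lambda_i+\sum b_j<\infty .
\end{equation}
This classifies the TP Riordan arrays with $f=1$.
The answer is rigid: there are no positive zeros, and every exponent is an integer.

The study of general $f$ was begun by Chen, Liang and Wang \cite{CLW15}.
They showed that $R$ is TP when the {\it coefficient matrix} of the above recurrence is TP,
and hence that a consistent or quasi-consistent array is TP when $A$ is PF.
Chen and Wang \cite{CW19} proved that $(g,f)$ is TP when $g$ and $f$ are PF,
a result akin to a theorem of Karlin and Proschan on convolutions \cite{KP60}.
Mao, Mu and Wang \cite{MMW22} weakened the hypothesis on $g$.
Zhu \cite{Zhu21} proved that $(1,f)$ is TP when the derivative of the compositional inverse of $xf$ has a PF reciprocal.
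See \cite{Slo20} for examples and counterexamples.
All these criteria are only sufficient, and each requires some series determined by $f$ to have the form \eqref{edrei}.

The purpose of this paper is to find out how much of the rigidity of \eqref{edrei} is really needed.
We show that very little is.
Once $f$ has a dominant singularity of order at least one, the remaining singularities may have arbitrary positive exponents,
may be spread continuously, and may be interspersed with positive zeros.
Conversely, for finite products with positive exponents, a dominant singularity of order less than one destroys total positivity whatever the other factors are,
except possibly at the orders $\frac12,\frac23,\frac34,\ldots$.
Section 2 contains these two theorems and their applications to arrays given by their $A$-sequences.
Section 3 lists what remains open.

\section{Main results and applications}

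For $\sigma\ge0$, let $\B_\sigma$ be the set of series
\[
G(x)=P(x)\exp\int_{[0,\sigma]}\frac{x}{1-sx}\,d\mu(s),
\]
where $P$ has the form \eqref{edrei} and $\mu$ is a finite positive measure.
The exponential factors are discrete analogues of the transforms in Bondesson's class \cite{Bon92}.
Similar products appear in Kwa\'snicki's work on bell-shaped functions \cite{Kwa20}.
The set $\B_\sigma$ is closed under multiplication, and $\B_0$ consists of the series \eqref{edrei}.

\begin{thm}\label{suff}
Let $\sigma\ge0$ and $g,G\in\B_\sigma$. The Riordan array $(g,f)$ is TP in each of the following cases.
\begin{itemize}
\item[\rm (i)] $f=G/(1-\sigma x)$.
\item[\rm (ii)] $(xf)'=G/(1-\sigma x)^2$.
\end{itemize}
\end{thm}

\begin{thm}\label{iff}
Let
\begin{equation}\label{prod}
f(x)=e^{\gamma x}\prod_{i=1}^{l}(1+\lambda_ix)\prod_{j=1}^{q}(1-b_jx)^{-\alpha_j},
\qquad g(x)=(1-b_1x)^{-\tau},
\end{equation}
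where $l\ge0$, $q\ge1$, $\gamma,\tau\ge0$, $\lambda_i,\alpha_j>0$ and $b_1>\cdots>b_q>0$.
\begin{itemize}
\item[\rm (i)] If $\alpha_1\ge1$, then $(g,f)$ is TP.
\item[\rm (ii)] If $\alpha_1<1$, then $(g,f)$ is not TP,
except possibly when $\alpha_1=1-1/d$ and $d\tau\in\mathbb{Z}$ for an integer $d\ge2$.
\end{itemize}
In particular, $(g,f)$ is TP for all $\tau\ge0$ if and only if $\alpha_1\ge1$.
\end{thm}

The proof of Theorem~\ref{suff} needs three lemmas.
Fix $\sigma$ and put $y=x/(1-\sigma x)$.
For series $\varphi_0,\ldots,\varphi_m$, write
\[
\varphi_0\wedge\cdots\wedge\varphi_m=\det[\varphi_j(x_i)]_{0\le i,j\le m}\in\mathbb{R}[[x_0,\ldots,x_m]].
\]
For $n_0<\cdots<n_m$, the coefficient of $x_0^{n_0}\cdots x_m^{n_m}$ in this series is a minor of the matrix with columns $\varphi_j$.
Call the series {\it positive} if all these coefficients are nonnegative.
For integers $0\le d_0\le\cdots\le d_m$, let
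\[
E_d=x^{d_0}\wedge x^{d_1}y\wedge\cdots\wedge x^{d_m}y^m ,
\]
and let $\C_m$ be the cone of all sums $\sum_dc_dE_d$ with $c_d\ge0$.
Infinite sums are allowed, since $E_d$ has order at least $|d|=\sum d_j$.

\begin{lem}\label{pos}
Every element of $\C_m$ is positive.
\end{lem}

\begin{proof}
Each $E_d$ has the form $\varphi_0\wedge\cdots\wedge\varphi_m$ with $\varphi_j=x^jp_0p_1\cdots p_j$ and all $p_j$ PF.
The matrix with these columns is the Toeplitz matrix of $p_0$ times
$\left[\begin{smallmatrix}1&O\\O&M\end{smallmatrix}\right]$,
where $M$ is the analogous matrix for $p_1,\ldots,p_m$.
So it is TP, by induction on $m$ and the Cauchy--Binet formula.
\end{proof}

A linear operator $T$ on $\mathbb{R}[[x]]$ that does not lower the order of a series can be applied in each of the variables $x_i$.
It then sends $\varphi_0\wedge\cdots\wedge\varphi_m$ to $T\varphi_0\wedge\cdots\wedge T\varphi_m$.
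We call $T$ {\it admissible} if it maps every $\C_m$ into itself.
It is enough that each $E_d$ be sent to a nonnegative combination of the $E_{d'}$ with $|d'|\ge|d|$.
Products of admissible operators are admissible, and so is multiplication by $x$.
Below, $e_j$ denotes the $j$th unit vector.

\begin{lem}\label{mult}
If $0\le b\le\sigma$ and $\gamma\ge0$, then multiplication by $1+\gamma x/(1-bx)$ is admissible.
\end{lem}

\begin{proof}
Put $z=x/(1-bx)$. Then
\begin{equation}\label{two}
z=x+bxz,\qquad y=z+(\sigma-b)yz .
\end{equation}
For nondecreasing $d$ and $\varepsilon\in\{0,1\}^{m+1}$, let $E_{d,\varepsilon}$ be the wedge whose $j$th factor is $x^{d_j}y^jz^{\varepsilon_j}$.
The image of $E_d$ is $\sum_\varepsilon\gamma^{|\varepsilon|}E_{d,\varepsilon}$, and $E_{d,0}=E_d$.

Let $\varepsilon\ne0$, and let $j$ be the largest index with $\varepsilon_j=1$.
If $j=m$ or $d_j<d_{j+1}$, then $d+e_j$ is nondecreasing, and the first identity in \eqref{two} gives
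\[
E_{d,\varepsilon}=E_{d+e_j,\,\varepsilon-e_j}+b\,E_{d+e_j,\,\varepsilon}.
\]
Otherwise the factors with indices $j$ and $j+1$ are $\varphi z$ and $\varphi y$, where $\varphi=x^{d_j}y^j$.
Subtract the first from the second. The second identity in \eqref{two} gives
\[
E_{d,\varepsilon}=(\sigma-b)\,E_{d,\,\varepsilon+e_{j+1}}.
\]
Both rules have nonnegative coefficients, never decrease $|d|$, and increase $2|d|+|\varepsilon|$.
When they are applied repeatedly, the order of the remaining terms with $\varepsilon\ne0$ tends to infinity.
In the limit we obtain the required expansion.
\end{proof}

\begin{lem}\label{push}
Suppose that $T$ does not lower orders, and that for all integers $i,j\ge0$ there are $p_{ij},q_{ij}\ge0$ with
\begin{equation}\label{memory}
T(x^iy^j)=p_{ij}\,x^iy^j+q_{ij}\,T(x^{i+1}y^j).
\end{equation}
Then $T$ is admissible.
\end{lem}

\begin{proof}
Let $E_d^{(j)}$ be obtained from $E_d$ by applying $T$ to the factors with indices $j,\ldots,m$.
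Thus $E_d^{(0)}$ is the image of $E_d$, and $E_d^{(m+1)}=E_d$.
Let $j\le m$ and $i=d_j$, and let $k$ be the largest index with $d_k=i$. We claim that
\[
E_d^{(j)}=p_{ij}\,E_d^{(j+1)}+q_{ij}\,\sigma^{k-j}E^{(j)}_{d+e_j+\cdots+e_k}.
\]
Indeed, apply \eqref{memory} to the $j$th factor.
In the second term this factor becomes $T(x^{i+1}y^j)$.
If $k>j$, the next factor is
\[
T(x^iy^{j+1})=T(x^{i+1}y^j)+\sigma T(x^{i+1}y^{j+1}),
\]
so it may be replaced by $\sigma T(x^{i+1}y^{j+1})$.
Continuing up to the index $k$ proves the claim.
The vector $d+e_j+\cdots+e_k$ is nondecreasing, and each use of the claim increases $j$ or $|d|$.
We conclude by iteration, as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
Total positivity survives coefficientwise limits.
Approximate $\mu$ by finitely supported measures, truncate the products \eqref{edrei}, and use $e^{u}=\lim(1+u/N)^N$.
We may then assume that $g$ and $G$ are finite products of factors $1+\gamma x/(1-bx)$ with $\gamma\ge0$, $0\le b\le\sigma$, and factors $1/(1-bx)$ with $b\ge0$.
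Lemma~\ref{mult} applies to the former.
Lemma~\ref{push} applies to the latter, with $p_{ij}=1$ and $q_{ij}=b$.
Hence multiplication by each of $g$, $G$ and $y$ is admissible.

Put $h=xf$. We first find an admissible operator $U$ such that, for every $k\ge1$,
\begin{equation}\label{step}
h^k\ \text{ is a positive multiple of }\ y\,U(h^{k-1}).
\end{equation}
In case (i), take $U\varphi=G\varphi$.
In case (ii), let $T$ be the inverse of the triangular operator $D=1+x(1-\sigma x)\frac{d}{dx}$. Since
\[
D(x^iy^j)=(1+i+j)\,x^iy^j-\sigma i\,x^{i+1}y^j,
\]
the operator $T$ satisfies \eqref{memory}.
Moreover $(y\psi)'=y'D\psi$ for every series $\psi$, and $(h^k)'=k\,y'Gh^{k-1}$.
So $h^k=k\,y\,T(Gh^{k-1})$, and we take $U\varphi=T(G\varphi)$.

We now show, by induction on $k_0+\cdots+k_m$, that
\[
h^{k_0}\wedge\cdots\wedge h^{k_m}\in\C_m\qquad(0\le k_0<\cdots<k_m).
\]
If $k_0\ge1$, apply the admissible operator $yU$ to $h^{k_0-1}\wedge\cdots\wedge h^{k_m-1}$ and use \eqref{step}.
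The case $k_0=m=0$ is trivial.
If $k_0=0$ and $m\ge1$, then $U(h^{k_1-1})\wedge\cdots\wedge U(h^{k_m-1})\in\C_{m-1}$.
Expansion along the first column shows that
\[
\psi_1\wedge\cdots\wedge\psi_m\ \longmapsto\ 1\wedge y\psi_1\wedge\cdots\wedge y\psi_m
\]
is a well-defined linear map.
It sends $E_d$ to $E_{(0,d)}$, and hence $\C_{m-1}$ into $\C_m$.
By \eqref{step}, this completes the induction.
Finally, $gh^{k_0}\wedge\cdots\wedge gh^{k_m}\in\C_m$, and Lemma~\ref{pos} shows that $(g,f)$ is TP.
\end{proof}

\begin{rem}
Up to a common factor, the series $E_d$ are symmetric Grothendieck polynomials.
The cases $b=0$ and $b=\sigma$ of Lemma~\ref{mult}, and Lemma~\ref{push} for multiplication by $1/(1-bx)$,
are versions of known Pieri rules and particle dynamics; see \cite{DW08,IMS23,Yel20}.
For $\sigma=0$, Theorem~\ref{suff}~(i) is the criterion of Chen and Wang,
and Theorem~\ref{suff}~(ii) is the dual of Zhu's criterion under the map \eqref{dual} below.
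\end{rem}

\begin{rem}\label{ballot}
For real exponents $\alpha_j$ of either sign and $b_1>\cdots>b_q>0$, we have
\[
\prod_{j}(1-b_jx)^{-\alpha_j}=\exp\int_0^{b_1}\frac{x}{1-sx}\Big(\sum_{j:\,b_j>s}\alpha_j\Big)\,ds .
\]
So Theorem~\ref{suff}~(i) applies to \eqref{prod}, with $\sigma=b_1$, as soon as $\alpha_1+\cdots+\alpha_j\ge1$ for every $j$.
This proves Theorem~\ref{iff}~(i).
For rational $f$ it is a ballot condition: from the first pole on, the poles on the positive axis must stay strictly ahead of the zeros.
\end{rem}

We turn to Theorem~\ref{iff}~(ii).
A TP matrix does not increase the number of sign changes of a vector, zeros being deleted \cite[Chapter 3]{Pin10}.
We shall construct a vector that violates this.

After scaling $x$, we have $b_1=1$ and $f=(1-x)^{-\alpha}F$, where $0<\alpha=\alpha_1<1$.
We may assume that $F\ne1$.
Indeed, if $F=1$, multiply $(g,f)$ on the left by the TP array $((1-x)^{-\tau},(1-x)^{-1})$.
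The product is $((1-2x)^{-\tau},(1-2x)^{-\alpha}(1-x)^{\alpha-1})$, and it suffices to show that this array is not TP.

Let $\rho=1/b_2$, or $\rho=\infty$ if $q=1$.
For real parameters $\beta$ and $\kappa$, define
\[
\ell(x)=\log x-\alpha\log(x-1)+\log F(x),\qquad
\Phi(x)=\beta\log(x-1)-\log x+\kappa\,\ell(x).
\]
These functions are real on $(1,\rho)$, and we continue them to the upper half-plane.
The function
\[
x\ell'(x)=1+\gamma x+\sum_i\frac{\lambda_ix}{1+\lambda_ix}+\sum_j\frac{\alpha_jb_jx}{1-b_jx}
\]
increases on $(1,\rho)$ from $-\infty$ to a positive or infinite limit.
Let $w$ be its zero there, and put
\[
\beta_0=1-\frac1w,\qquad \Pi(x)=x\ell'(x)\,\frac{1-x}{1-x/w}.
\]
The last fraction is positive on the real axis outside $[1,w]$.
So the rational function $\Pi$ has only the poles $-1/\lambda_i$ and $1/b_j$ $(j\ge2)$, all simple and with negative residues.
Also $\Pi(x)=\gamma wx+O(1)$ at infinity.
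Since $F\ne1$, it follows that $\Pi'>0$ on $[0,\rho)$.
As $\Pi(0)=1$ and $\Pi(1)=\alpha/\beta_0$, the number $\kappa_*=1/\Pi(w)$ satisfies $0<\kappa_*<\beta_0/\alpha<1$.
A direct computation gives
\begin{equation}\label{crit}
x\Phi'(x)=\frac{(1-x/w)(1-\kappa\Pi(x))}{x-1}\qquad\text{when }\beta=\beta_0 .
\end{equation}
In this case $w$ is a critical point of $\Phi$ for every $\kappa$.
We have $\Phi''(w)<0$ for $\kappa<\kappa_*$ and $\Phi''(w)>0$ for $\kappa>\kappa_*$,
while $\Phi''(w)=0<\Phi'''(w)$ for $\kappa=\kappa_*$.
In these three cases let $\theta=\pi/6$, $\pi/2$ and $\pi/3$ respectively,
so that $\theta$ is a direction of descent for $\re\Phi$ at $w$.

\begin{lem}\label{valley}
Let $\beta=\beta_0$ and $0\le\kappa\le\beta_0/\alpha$.
For small $t>0$, the point $w+te^{i\theta}$ can be joined to the negative axis by a path in the upper half-plane on which $\re\Phi<\Phi(w)$.
\end{lem}

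\begin{proof}
The function
\[
u=\re\Phi=(\beta_0-\alpha\kappa)\log|x-1|+\kappa\log|F(x)|-(1-\kappa)\log|x|
\]
is defined on the whole plane and is symmetric under conjugation.
It is harmonic off the real axis and near $(1,\rho)$, and it is superharmonic off the negative axis and the point $1$.
Let $\Omega$ be the component of $\{u<u(w)\}$ that contains $w+te^{i\theta}$ for small $t>0$.
By symmetry, a path in $\Omega$ from such a point to the real axis can be moved into the open upper half-plane, apart from its end.
So it suffices to show that $\Omega$ meets the negative axis.

We first show that $1\notin\Omega$.
Otherwise some simple arc in $\Omega$ leaves $w$ in the direction $\theta$ and runs through the upper half-plane to $1$.
With its mirror image it bounds a domain in which $u$ is harmonic, and $u\le u(w)$ there by the maximum principle.
But near $w$ this domain contains a direction of ascent, namely $\pi/2$, $\pi$ or $2\pi/3$ in the three cases.
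This is a contradiction.

Suppose now that $\Omega$ misses the negative axis. Then $u$ is superharmonic in $\Omega$.
If $\kappa\gamma>0$, then $u$ decreases along the upper half of every large circle, so $\Omega$ is bounded.
If $\kappa\gamma=0$, then $u$ has a limit in $[-\infty,\infty]$ at infinity, and $\Omega$ is bounded if this limit is less than $u(w)$.
In all cases the minimum principle gives $u\ge u(w)$ in $\Omega$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}~(ii)]
Fix an integer $L\ge\tau+4$.
We choose a small $\eta>0$, then a rational $\beta\in(\beta_0,\beta_0+\eta)$ sufficiently close to $\beta_0$,
and then let $n\to\infty$ in such a way that $r=\beta n$ is an integer.
The letter $\delta$ denotes positive constants independent of $n$.
For a real polynomial $p$ of degree $L$, put
\[
c_k=[x^n]\,(1-x)^rp(x)\,g(x)(xf(x))^k .
\]
The sequence $(c_k)$ is a linear combination of at most $r+L+1$ rows of $(g,f)$.
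If the array is TP, then $(c_k)$ has at most $r+L$ sign changes.
We shall choose $p$ so that it has more.

Let $0\le k\le K=\lfloor(r-\tau)/\alpha\rfloor$ and $\kappa=k/n$.
Cauchy's formula and symmetry under conjugation give
\begin{equation}\label{cauchy}
c_k=\frac{(-1)^r}{\pi}\im\big(e^{i\pi(\alpha k+\tau)}J_k\big),\qquad
J_k=\int_\Gamma p(x)\,\omega(x)\,e^{n\Phi(x)}\,dx ,
\end{equation}
where $\omega(x)=x^{-1}(x-1)^{-\tau}$.
Here $\Gamma$ is any path that starts at $1$, follows a segment of $[1,\rho)$, and then runs through the upper half-plane to the negative axis.
The path may depend on $k$.
We follow the argument of $J_k$ through three ranges of $\kappa$.

\smallskip
{\it First range: $0\le\kappa\le\kappa_*-\eta$.}
Take $w'\in(w,\rho)$ with $(\kappa_*-\eta)\Pi(w')<1$.
For $\beta=\beta_0$, formula \eqref{crit} shows that $\Phi$ increases on $(1,w]$ and decreases on $[w,w']$.
By Lemma~\ref{valley} and compactness, there are finitely many paths from $w'$ to the negative axis such that,
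for each $\kappa$, one of them satisfies $\re\Phi\le\Phi(w)-\delta$.
This persists for $\beta$ close to $\beta_0$.
For such $\beta$, the function $\Phi$ has a unique maximum point $x_\kappa$ on $(1,w']$, and it is interior and nondegenerate.
We have $x_\kappa>w$, because $\Phi'(w)=(\beta-\beta_0)/(w-1)>0$.
Therefore $dx_\kappa/d\kappa=-\ell'(x_\kappa)/\Phi''(x_\kappa)>0$.

For real $\kappa$, let $\langle\psi\rangle_\kappa$ be the mean of $\psi$ for the probability density on $[1,w']$ proportional to $\omega e^{n\Phi}$.
If the coefficients of $p$ are bounded, then
\begin{equation}\label{first}
J_k=M_k\big(\langle p\rangle_\kappa+O(e^{-\delta n})\big),\qquad M_k>0 .
\end{equation}
The derivative of $\langle\psi\rangle_\kappa$ in $\kappa$ is $n$ times the covariance of $\psi$ and $\ell$.
So, for each polynomial $\psi$, Laplace's method shows that $\langle\psi\rangle_\kappa\to\psi(x_\kappa)$ in the $C^1$ norm on this range.

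We can now choose $p$.
There is a $\delta$ for which the integers $k$ with
\begin{equation}\label{good}
\operatorname{dist}\big([\alpha k+\tau,\ \alpha(k+1)+\tau],\ \mathbb{Z}\big)\ge\delta
\end{equation}
occur with bounded gaps.
To see this, we must place the fractional part of $\alpha k+\tau$ in a fixed compact subset of $(0,1-\alpha)$.
For irrational $\alpha$ this follows from the minimality of the rotation by $\alpha$.
If $\alpha=a/d$ in lowest terms, the fractional parts run periodically through $d$ equally spaced values.
One of them lies in $(0,1-\alpha)$ unless $a=d-1$ and $d\tau\in\mathbb{Z}$, which is the excluded case.

Fix $0<\kappa_1<\cdots<\kappa_L<\kappa_*-\eta$, and take integers $k_i=\kappa_in+O(1)$ satisfying \eqref{good}.
Let $p$ be the monic polynomial of degree $L$ with
\[
\langle p\rangle_{(k_i+1/2)/n}=0\qquad(1\le i\le L).
\]
This linear system converges to a Vandermonde system.
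So $p$ exists for large $n$ and converges to $p_\infty(x)=\prod_i(x-x_{\kappa_i})$.
The function $\langle p\rangle_\kappa$ converges in the $C^1$ norm to $p_\infty(x_\kappa)$, whose zeros $\kappa_i$ are simple.
With
\[
\epsilon_k=\prod_{i=1}^L\operatorname{sgn}\big(k-k_i-\tfrac12\big),
\]
we obtain $\epsilon_k\langle p\rangle_{k/n}\ge\delta/n$.
By \eqref{first}, the number $\epsilon_kJ_k$ has an argument $\vartheta_k=o(1)$, uniformly in this range.
In the other two ranges $\epsilon_k=1$.

\smallskip
{\it Second range: $|\kappa-\kappa_*|\le\eta$.}
Let $\Gamma$ consist of $[1,w]$ and the path of Lemma~\ref{valley} for $\kappa_*$.
At $(\beta_0,\kappa_*)$ we have $\re\Phi<\Phi(w)$ on $\Gamma\setminus\{w\}$.
So for small $\eta$ only a neighbourhood of $w$ matters, up to an exponentially smaller error.

We use the theorem of Chester, Friedman and Ursell on two coalescing saddle points \cite{CFU57}, \cite[Chapter 9]{Olv74}.
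Near $w$ there is a conformal change of variable $x=x(v)$, real and increasing for real $v$, such that
\[
\Phi=\tfrac13v^3-\zeta v+C .
\]
The map and the real numbers $\zeta,C$ depend analytically on $(\beta,\kappa)$, and $\zeta=0$ at $(\beta_0,\kappa_*)$.
Let $W=\mathrm{Bi}+i\,\mathrm{Ai}$, where $\mathrm{Ai}$ and $\mathrm{Bi}$ are the Airy functions, and let $\xi=n^{2/3}\zeta$.
Then, uniformly in $\kappa$,
\[
J_k=\pi n^{-1/3}e^{nC}\Big(\big(B_0+O(n^{-1})\big)W(\xi)-n^{-1/3}\big(B_1+O(n^{-1})\big)W'(\xi)\Big),
\]
where $B_0+B_1v$ interpolates $p(x(v))\,\omega(x(v))\,x'(v)$ at $v=\pm\sqrt\zeta$.

Put $v_\kappa=-\sqrt\zeta$ if $\zeta\ge0$, and $v_\kappa=i\sqrt{-\zeta}$ if $\zeta<0$.
The function $W$ has no real zeros.
The asymptotics of the Airy functions give $|W(\xi)|\ge\delta(1+|\xi|)^{-1/4}$ and $-W'(\xi)/W(\xi)=n^{1/3}v_\kappa+O(1)$.
Hence, with $x_\kappa=x(v_\kappa)$,
\begin{equation}\label{second}
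J_k=\pi n^{-1/3}e^{nC}\,W(\xi)\,\big(p_\infty(x_\kappa)\,\omega(x_\kappa)\,x'(v_\kappa)+o(1)\big).
\end{equation}

The point $x_\kappa$ is a critical point of $\Phi$, and it moves continuously in the closed upper half-plane.
It avoids every $x_{\kappa_i}$, because $\Phi'(x_{\kappa_i})=(\kappa-\kappa_i)\ell'(x_{\kappa_i})\ne0$.
By \eqref{crit}, for $\beta$ close to $\beta_0$ the two critical points near $w$ are real and distinct at both ends of the range.
There $\zeta>0$, and $x_\kappa$ is the smaller of the two.
At $\kappa_*-\eta$ it is the point $x_\kappa$ of the first range, so it lies to the right of all $x_{\kappa_i}$.
At $\kappa_*+\eta$ it is less than $w$, so it lies to the left of them.
Therefore the argument of $p_\infty(x_\kappa)$ increases by exactly $L\pi$ across the range.

The factor $\omega(x_\kappa)x'(v_\kappa)$ stays close to a positive constant, and it is positive at both ends.
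The continuous argument of $W(\xi)$ tends to $0$ as $\xi\to+\infty$, so it is $o(1)$ at both ends.
Its derivative is $O(1+|\xi|^{1/2})$, and $\xi$ changes by $O(n^{-1/3})$ when $k$ increases by one.
So this argument changes by $O(n^{-1/3}+\eta^{1/2})$ at each step, with a constant independent of $\eta$.
Thus, if $\eta$ is small and $n$ is large, \eqref{second} lets us continue the arguments $\vartheta_k$ of $\epsilon_kJ_k$ in such a way that
\begin{equation}\label{slow}
|\vartheta_{k+1}-\vartheta_k|<\pi(1-\alpha),
\end{equation}
and $\vartheta_k=L\pi+o(1)$ at the end of the range.

\smallskip
{\it Third range: $\kappa_*+\eta\le\kappa\le\beta/\alpha$.}
For $\beta=\beta_0$, the function $\Phi$ exceeds $\Phi(w)$ on a subinterval of $(1,w)$.
Let $\Gamma$ consist of $[1,w]$ and a path from Lemma~\ref{valley}.
The polynomial $p$ has the sign $(-1)^L$ on $[1,w]$ and is bounded away from zero there.
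By compactness, for $\beta$ close to $\beta_0$ the integral over $[1,w]$ exceeds the rest by an exponential factor, uniformly in $\kappa$.
So we may take $\vartheta_k=L\pi+o(1)$ throughout this range.

\smallskip
It remains to count sign changes.
Put $\Theta_k=\pi(\alpha k+\tau)+\vartheta_k$.
By \eqref{cauchy}, the number $\epsilon_kc_k$ has the sign of $(-1)^r\sin\Theta_k$.
The inequality \eqref{slow} holds for all $k<K$, so $|\Theta_{k+1}-\Theta_k|<\pi$.
For large $n$,
\[
\Theta_K-\Theta_0=\pi(\alpha K+L)+o(1)>\pi(r-\tau+L-1).
\]
Thus $[\Theta_0,\Theta_K]$ contains more than $r-\tau+L-3$ intervals $(j\pi,(j+1)\pi)$.
The sequence $(\Theta_k)$ visits each of them, and the first visits occur in increasing order.
Hence $(\epsilon_kc_k)$ has more than $r-\tau+L-4$ sign changes.

By \eqref{good}, the terms of $(\epsilon_kc_k)$ with indices $k_i$ and $k_i+1$ are nonzero and have the same sign.
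These are exactly the places where $\epsilon_k$ changes sign.
So $(c_k)$ has $L$ additional sign changes, and the total exceeds $r+2L-\tau-4\ge r+L$.
The array $(g,f)$ is therefore not TP.
\end{proof}

We now apply the two theorems to arrays given by their recurrences.
By Jacobi's formula for the minors of an inverse, a lower unitriangular matrix $R$ is TP if and only if $R^{\#}$ is,
where $R^{\#}$ is $R^{-1}$ with its $(n,k)$ entry multiplied by $(-1)^{n-k}$.
For a Riordan array, $h=xf$ satisfies $h=xA(h)$, and $g=1/(1-xZ(h))$. This gives
\begin{equation}\label{dual}
R^{\#}=\left(1+\frac{xZ(-x)}{A(-x)},\ \frac1{A(-x)}\right).
\end{equation}
The first component is $1+x$ if $R$ is consistent, and $1/A(-x)$ if $R$ is quasi-consistent.

\begin{cor}\label{Aseq}
{\rm (i)} A consistent or quasi-consistent Riordan array is TP if $A(x)=(1+\sigma x)/G(-x)$ for some $\sigma\ge0$ and $G\in\B_\sigma$.

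{\rm (ii)} Let $R$ be the quasi-consistent array with
\[
A(x)=e^{\gamma x}\prod_{i=1}^{l}(1-\lambda_ix)^{-1}\prod_{j=1}^{q}(1+b_jx)^{\alpha_j},
\]
where the parameters are as in Theorem~\ref{iff} and $\alpha_1\notin\{\frac12,\frac23,\frac34,\ldots\}$.
Then $R$ is TP if and only if $\alpha_1\ge1$.
\end{cor}

\begin{proof}
Part (i) follows from \eqref{dual} and Theorem~\ref{suff}~(i).
In part (ii) we have $R^{\#}=(f,f)$ with $f$ as in \eqref{prod}.
The array $(1,f)$ is the direct sum of $[1]$ and $(f,f)$, so Theorem~\ref{iff} applies with $\tau=0$.
\end{proof}

\begin{rem}
For $\sigma=0$, part (i) is the total positivity theorem of \cite{CLW15} for PF $A$-sequences.
For $\sigma>0$, the coefficient matrix need not even be nonnegative.
For instance, the quasi-consistent array with $A=(1+2x)(1+x)^{1/3}$ is TP, whereas the one with $A=(1+2x)^{1/3}(1+x)^{100}$ is not.
\end{rem}

Our second application starts from the quasi-consistent array with $A=1+sx+tx^2$, where $s,t\ge0$.
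It is TP when $s^2\ge4t$ \cite{CLW15}.
The next theorem extends this discriminant condition to an exact criterion for every $A$-sequence whose tail is an alternating moment sequence of compact support.

\begin{thm}\label{tail}
Let $\nu$ be a nonzero finite positive measure with compact support in $[0,\infty)$, and put $m_j=\int c^j\,d\nu(c)$.
Let $s$ be real, and let $R$ be the quasi-consistent array with
\[
A(x)=1+sx+m_0x^2-m_1x^3+m_2x^4-\cdots .
\]
The following are equivalent.
\begin{itemize}
\item[\rm (i)] $R$ is TP.
\item[\rm (ii)] The series $1/A(-x)$ has nonnegative coefficients.
\item[\rm (iii)] $z+\sum_{j\ge0}m_jz^{-j-1}\le s$ for some $z>0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $f=1/A(-x)=\sum f_nx^n$. Since $R^{\#}=(f,f)$, (i) implies (ii).

Assume (ii). For $n\ge1$ we have
\[
sf_{n-1}=f_n+\sum_{j=0}^{n-2}m_jf_{n-2-j}.
\]
As $m_0>0$, it follows that $s>0$, that all $f_n$ are positive, and that $m_0/s\le f_n/f_{n-1}\le s$.
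Let $z=\limsup f_n/f_{n-1}$.
Divide the recurrence by $f_{n-1}$ and pass to a subsequence along which $f_n/f_{n-1}\to z$.
For fixed $j$ we have $\liminf f_{n-2-j}/f_{n-1}\ge z^{-j-1}$, so Fatou's lemma gives (iii).

Assume (iii), and let $H(z)$ be its left side.
Wherever $H$ is finite, $z$ is an upper bound for the support of $\nu$ and $H(z)=z+\int(z-c)^{-1}d\nu(c)$.
The equation $H(\sigma)=s$ has a largest solution $\sigma>0$, and $H(z)>s$ for $z>\sigma$.
Put
\[
S(x)=\int\frac{x}{1-cx}\,\frac{d\nu(c)}{\sigma-c}.
\]
Then
\[
A(-x)=x\big(H(1/x)-H(\sigma)\big)=(1-\sigma x)(1-S(x)).
\]
Hence $S<1$ on $(0,1/\sigma)$, and clearly $S\le0$ on $(-\infty,0]$.
Also $S$ maps the upper half-plane into itself.
So $-\log(1-S)$ maps the upper half-plane into itself, is real and analytic on $(-\infty,1/\sigma)$, and vanishes at $0$.
By Nevanlinna's representation \cite[Chapter II]{Don74}, it equals $\int_{[0,\sigma]}x(1-tx)^{-1}d\mu(t)$ for a finite positive measure $\mu$.
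Thus $G=1/(1-S)$ belongs to $\B_\sigma$, and (i) follows from Corollary~\ref{Aseq}~(i).
\end{proof}

\section{Further work}

Theorem~\ref{iff} leaves the case $\alpha_1=1-1/d$, $d\tau\in\mathbb{Z}$ undecided, because no integer $k$ then satisfies \eqref{good}.
We expect that these arrays are not TP either, but we have no proof.
Reciprocals of integers are also the critical indices in Simon's theorem on total positivity of stable semigroups \cite{Sim16}, and it would be interesting to know whether the two phenomena are related.

We have not classified all TP Riordan arrays.
A natural next step is to decide the products \eqref{prod} with exponents of both signs, for which Remark~\ref{ballot} gives only a sufficient condition.
One may also ask for the exact order of total positivity when $\alpha_1<1$, and for a lattice path model of the two rules in the proof of Lemma~\ref{mult}.

\end{document}
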